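\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\aff}{\widetilde{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cr}{Cr}

\begin{document}

\title{A short proof of the integral formula for ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Liu, Saenz and Wang for the transition probability of the Asymmetric Simple Exclusion Process (ASEP) on a ring. The cancellation behind the initial condition is checked on a long cover of the ring by one partial fraction expansion, and Fermat's little theorem carries it back to the ring. We also derive their formula for the $q$-deformed Totally Asymmetric Zero Range Process ($q$-TAZRP) in the same notation.
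\end{abstract}

\section{Introduction}

We study the transition probability of the ASEP with $N$ particles on a ring of $L$ sites. The main theorem of Liu, Saenz and Wang \cite[Theorem 1]{LSW} expresses it as an infinite sum of $N$-fold contour integrals. We give a new and much shorter proof of that theorem, for all values of the parameters.

The formula comes from the coordinate Bethe ansatz \cite{Bethe}, which Gwa and Spohn \cite{GS} applied to exclusion processes. On $\Z$, the transition probability was found by Sch\"utz \cite{Schutz} in the totally asymmetric case and by Tracy and Widom \cite{TW,TWerr} in general. On the ring, Baik and Liu \cite{BL} treated the totally asymmetric case. Related formulas are due to Feh\'er and Pozsgay \cite{FP} for the XXZ chain and to Li and Saenz \cite{LS} for the PushASEP. To our knowledge, the original argument in \cite{LSW} is the only earlier proof of the formula considered here.

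The difficulty is the initial condition. At $t=0$ the unwanted integrals do not vanish one by one, and on the ring their integrands have poles of arbitrarily high order. In \cite{LSW} the sum over winding numbers is carried out first, which puts the Bethe equations in the denominator. These denominators are then removed by an induction in which double residues at implicitly defined points cancel in pairs. An inclusion--exclusion over rotated configurations reduces what remains to the Tracy--Widom theorem on $\Z$. A separate cyclic invariance lemma is needed for the boundary condition between the last and the first particle.

We never sum over the winding numbers. Each term is drawn as a periodic family of lines, with one scattering factor for each crossing, and the terms are sorted by the largest distance $k$ that a line travels to the left. The proof then has two steps.
\begin{enumerate}
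\item[(1)] If $1\le k\le L$, only simple poles matter, and one partial fraction expansion shows that the terms with this $k$ add up to zero.
\item[(2)] Replace the ring by its $m$-fold cover, with $m$ prime. When the ratio of the jump rates is an integer, the sum for a given $k$ is an integer, and it is unchanged modulo $m$. Step (1) applies to the cover for every large $m$, so the sum is zero for every $k\ge1$. It is a polynomial in the ratio of the rates, so this holds for all rates.
\end{enumerate}
The proof uses no Bethe equations, iterated residues or cyclic invariance lemma, and it does not assume the formula on $\Z$.

Several ingredients are borrowed. The splitting into a free equation and boundary conditions is the standard one, and the affine Weyl group is already the index set in \cite{LSW}. Sums of this kind go back to the reflection principle \cite{GZ}; see \cite{BP} for another use of affine permutations in the periodic ASEP. Step (1) combines two devices of Tracy and Widom. One is the antisymmetry obtained by permuting the lines that cross a fixed line \cite{TWerr}. The other is the regularity at the origin of the residue at a scattering pole, from the proof of \cite[Lemma 3.1]{TW}; a version of it is used for the half-line ASEP in \cite{GGGMW}. The counting in step (2) is that of the necklace proof of Fermat's little theorem \cite{Golomb}. What we believe to be new is the sorting by $k$ together with the passage to covers of prime degree.

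\subsection{Description of models}

\subsubsection{ASEP on a ring}

Let $1\le N\le L$ and $p,q\in(0,1)$ with $p+q=1$. As in \cite{LSW}, positions are lifted to $\Z$, so that the winding is recorded. We extend every $X=(x_1,\dots,x_N)\in\Z^N$ to a sequence indexed by $\Z$ through
\begin{equation}\label{eq:extend}
x_{i+N}=x_i+L .
\end{equation}
The configuration space
\[
\X_N(L)=\{X\in\Z^N \mid x_1<\dots<x_N<x_1+L\}
\]
consists of the $X$ for which this sequence is strictly increasing. Let $X_i^\pm$ be obtained from $X$ by adding $\pm1$ to all $x_j$ with $j\equiv i \pmod N$. For $i=1,\dots,N$, the ASEP jumps from $X$ to $X_i^+$ at rate $p$ and to $X_i^-$ at rate $q$, provided that the new state is in $\X_N(L)$.

\subsubsection{$q$-TAZRP on a ring}

This model appears only in Theorem \ref{thm:zrp} and Section \ref{sec:zrp}. Let $N,L\ge1$ and $q\in(0,1)$, and let $b_x=b_{x+L}>0$ for $x\in\Z$. Here we extend $X\in\Z^N$ by $x_{i+N}=x_i-L$, and the configuration space $\tilde\X_N(L)$ consists of the weakly decreasing sequences. A \emph{stack} is a maximal interval of indices on which $x_i$ is constant. If $i$ is the smallest index in a stack of size $h$, then $X$ jumps to $X_i^+$ at rate $b_{x_i}[h]_q$, where $[h]_q=1+q+\dots+q^{h-1}$. Stacks are always counted modulo the shift by $N$. We write $W(X)$ for the product of $[h]_q!=[1]_q\cdots[h]_q$ over the stacks of $X$.

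\subsection{Statement of results}

In both models, $\prob_Y(X;t)$ is the probability of being in state $X$ at time $t$ after starting from $Y$. Let $\Z^N(0)$ be the set of $\LL=(\ell_1,\dots,\ell_N)\in\Z^N$ with $\ell_1+\dots+\ell_N=0$.

\paragraph{ASEP on a ring}
Put
\[
f(\xi,\xi')=p+q\xi\xi'-\xi,\qquad \epsilon(\xi)=p\xi^{-1}+q\xi-1 .
\]
For $\sigma\in S_N$ and $\LL\in\Z^N(0)$, define
\begin{equation}\label{eq:AD}
A_\sigma=\sgn(\sigma)\prod_{1\le i<j\le N}\frac{f(\xi_{\sigma(i)},\xi_{\sigma(j)})}{f(\xi_i,\xi_j)},
\qquad
D_\LL=\prod_{j=1}^N\Bigg(\xi_j^L\prod_{i=1}^N\frac{f(\xi_i,\xi_j)}{f(\xi_j,\xi_i)}\Bigg)^{\ell_j}.
\end{equation}
Let $C$ be the counterclockwise circle $|\xi|=r$, where $r>0$ and $r+qr^2<p$. This condition says that $f(\xi,\xi')\ne0$ whenever $|\xi|,|\xi'|\le r$.

\begin{maintheorem}[{\cite[Theorem 1]{LSW}}]\label{thm:main}
For the ASEP with $X,Y\in\X_N(L)$ and $t\ge0$,
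\begin{equation}\label{eq:main}
\prob_Y(X;t)=\sum_{\LL\in\Z^N(0)}\sum_{\sigma\in S_N}\oint_C\!\cdots\oint_C A_\sigma D_\LL\prod_{j=1}^N\xi_{\sigma(j)}^{x_j-y_{\sigma(j)}-1}e^{\epsilon(\xi_j)t}\,\frac{d\xi_j}{2\pi\mathrm{i}},
\end{equation}
and the series converges absolutely.
\end{maintheorem}

For $N=1$ this is the Fourier formula for one random walk, so in the proof we take $N\ge2$.

\paragraph{$q$-TAZRP on a ring}
For this model, define $A_\sigma$ and $D_\LL$ by \eqref{eq:AD} in variables $w_1,\dots,w_N$, with $f(w,w')=qw-w'$ and with $\xi_j^L$ replaced by $\prod_{i=1}^L(b_i-w_j)$. Set
\[
\phi(y,x;w)=-\frac1{b_x}\prod_{i=y}^{x}\frac{b_i}{b_i-w}\quad(x\ge y),
\qquad
\phi(y,x;w)=-\frac1{b_x}\prod_{i=x+1}^{y-1}\frac{b_i-w}{b_i}\quad(x<y),
\]
and let $\Gamma$ be a counterclockwise circle $|w|=R$ with $R>\max_i b_i$.

\begin{maintheorem}[{\cite[Theorem 3]{LSW}}]\label{thm:zrp}
For the $q$-TAZRP with $X,Y\in\tilde\X_N(L)$ and $t\ge0$,
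\begin{equation}\label{eq:zrp}
W(X)\,\prob_Y(X;t)=\sum_{\LL\in\Z^N(0)}\sum_{\sigma\in S_N}\oint_\Gamma\!\cdots\oint_\Gamma A_\sigma D_\LL\prod_{j=1}^N\phi(y_{\sigma(j)},x_j;w_{\sigma(j)})\,e^{-w_jt}\,\frac{dw_j}{2\pi\mathrm{i}},
\end{equation}
and only finitely many terms are nonzero.
\end{maintheorem}

\begin{rem}
Theorem \ref{thm:zrp} is the easier result, because its unwanted terms vanish individually. We prove it by the contour argument of \cite{LSW}, written in our notation, which makes the results on $\Z$ from \cite{KL,WW} unnecessary. The tagged particle formulas of \cite{LSW} are derived there from these two theorems, and we do not revisit that derivation.
\end{rem}

\subsection{Outline}

Section \ref{sec:master} reduces the master equation of the ASEP to three conditions. Section \ref{sec:affine} rewrites the integrand of \eqref{eq:main} as a product over crossings. Section \ref{sec:proof} checks the three conditions, with the new argument in Section \ref{sec:initial}. Section \ref{sec:zrp} treats the $q$-TAZRP. Appendix \ref{sec:conv} contains the one estimate that we need.

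\section{Master equation, boundary conditions and initial conditions}\label{sec:master}

For a function $g$ on $\Z^N$, write
\[
\Delta_ig(X)=p\,g(X_{i+1}^-)+q\,g(X_i^+)-g(X).
\]

\begin{lemma}\label{lem:master}
Let $Y\in\X_N(L)$. Suppose that functions $u_0,u_1,\dots$ on $\Z^N$ satisfy, for all $X\in\X_N(L)$, $n\ge0$ and $1\le i\le N$,
\begin{align}
u_{n+1}(X)&=\sum_{j=1}^N\Delta_ju_n(X) &&\text{(free equation)},\label{eq:free}\\
\Delta_iu_n(X)&=0\quad\text{if }x_{i+1}=x_i+1 &&\text{(boundary conditions)},\label{eq:boundary}\\
u_0(X)&=\delta_Y(X) &&\text{(initial condition)}.\label{eq:initial}
\end{align}
Then $\prob_Y(X;t)=\sum_{n\ge0}u_n(X)\,t^n/n!$ on $\X_N(L)$.
\end{lemma}

\begin{proof}
Each of $X_i^+$ and $X_{i+1}^-$ lies in $\X_N(L)$ exactly when $x_{i+1}>x_i+1$. The forward generator of the ASEP is therefore
\[
Hg(X)=\sum_{1\le i\le N,\ x_{i+1}>x_i+1}\Delta_ig(X).
\]
The three conditions give $u_n=H^n\delta_Y$ on $\X_N(L)$. The rates are bounded, so $\prob_Y(\,\cdot\,;t)=\sum_n t^nH^n\delta_Y/n!$.
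\end{proof}

\section{Affine permutations and crossings}\label{sec:affine}

Let $\aff_N$ be the group of bijections $v:\Z\to\Z$ such that
\[
v(\alpha+N)=v(\alpha)+N,\qquad \sum_{\alpha=1}^N\big(v(\alpha)-\alpha\big)=0 .
\]
The rule $v(a)=\sigma^{-1}(a)+N\ell_a$ for $1\le a\le N$ is a bijection between $S_N\times\Z^N(0)$ and $\aff_N$. For $X,Y\in\Z^N$ we use it to define
\begin{equation}\label{eq:F}
F_v=F_v(X)=A_\sigma D_\LL\prod_{j=1}^N\xi_{\sigma(j)}^{x_j}\,\xi_j^{-y_j}.
\end{equation}

Think of $\alpha\in\Z$ as a \emph{line} from $(y_\alpha,0)$ to $(x_{v(\alpha)},1)$. Its \emph{displacement}
\[
d_\alpha=x_{v(\alpha)}-y_\alpha
\]
is $N$-periodic in $\alpha$. A \emph{crossing} of $v$ is a pair $(\alpha,\beta)$ of integers with $\alpha<\beta$ and $v(\alpha)>v(\beta)$. Lines that are congruent modulo $N$ never cross. Let $\Cr(v)$ be the set of crossings modulo the shift $(\alpha,\beta)\mapsto(\alpha+N,\beta+N)$. Extend the variables by $\xi_{\alpha+N}=\xi_\alpha$, and put
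\begin{equation}\label{eq:S}
S_{\beta,\alpha}=-\frac{f(\xi_\beta,\xi_\alpha)}{f(\xi_\alpha,\xi_\beta)}=S_{\alpha,\beta}^{-1}.
\end{equation}
For $\alpha\not\equiv\gamma\pmod N$, let $s_{\alpha,\gamma}\in\aff_N$ exchange $\alpha+nN$ and $\gamma+nN$ for all $n\in\Z$ and fix the other integers.

\begin{lemma}\label{lem:cross}
For all $X,Y\in\Z^N$ and $v\in\aff_N$,
\begin{equation}\label{eq:product}
F_v=\prod_{\alpha=1}^N\xi_\alpha^{d_\alpha}\prod_{(\alpha,\beta)\in\Cr(v)}S_{\beta,\alpha}.
\end{equation}
Moreover, for $\alpha\not\equiv\gamma\pmod N$,
\begin{equation}\label{eq:anti}
F_{v\circ s_{\alpha,\gamma}}=-F_v\quad\text{when }\xi_\alpha=\xi_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The power of $\xi_a$ in \eqref{eq:F} is $x_{\sigma^{-1}(a)}+L\ell_a-y_a=d_a$. For $1\le a<b\le N$, let $\chi_{ab}$ be $1$ if $\sigma^{-1}(a)>\sigma^{-1}(b)$ and $0$ otherwise. The other factors of \eqref{eq:F} multiply to
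\[
\prod_{a<b}S_{b,a}^{\,e_{ab}},\qquad e_{ab}=\chi_{ab}+\ell_a-\ell_b,
\]
because the sign $(-1)^{(N-1)\sum_j\ell_j}$ coming from $D_\LL$ equals $1$. Now $a+nN<b$ exactly when $n\le0$, and $v(a+nN)>v(b)$ exactly when $n>-e_{ab}$. So if $e_{ab}\ge0$, the elements of $\Cr(v)$ between the classes of $a$ and $b$ are $e_{ab}$ crossings of the form $(a+nN,b)$. If $e_{ab}<0$, they are $-e_{ab}$ crossings of the form $(b,a+nN)$. In both cases they contribute $S_{b,a}^{\,e_{ab}}$, which proves \eqref{eq:product}.

For \eqref{eq:anti}, let $a,c\in\{1,\dots,N\}$ be the residues of $\alpha,\gamma$. Passing to $v\circ s_{\alpha,\gamma}$ replaces $\sigma$ by $(a\ c)\circ\sigma$. It preserves $\ell_j$ for $j\ne a,c$, and hence also $\ell_a+\ell_c$. When $\xi_a=\xi_c$, neither the sequence $(\xi_{\sigma(j)})_j$ nor $D_\LL$ changes. The only change in \eqref{eq:F} is then the sign of $\sigma$.
\end{proof}

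\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call a function \emph{regular} if it is holomorphic near the closed polydisc $\{|\xi_j|\le r\text{ for all }j\}$. Every $S_{\beta,\alpha}$ is regular and has no zeros there. Write
\[
\langle g\rangle=\oint_C\!\cdots\oint_C g\,\prod_{j=1}^N\frac{d\xi_j}{2\pi\mathrm{i}\,\xi_j}
\]
for the constant term of $g$. By Cauchy's theorem,
\begin{equation}\label{eq:cauchy}
\big\langle \xi_1^{n_1}\cdots\xi_N^{n_N}\,g\big\rangle=0\quad\text{if $g$ is regular and some $n_j>0$.}
\end{equation}

With $E=\sum_{j=1}^N\epsilon(\xi_j)$, the right side of \eqref{eq:main} is $\sum_v\langle F_ve^{tE}\rangle$. By Lemma \ref{lem:conv}, this series converges absolutely and equals $\sum_nu_n(X)\,t^n/n!$, where
\begin{equation}\label{eq:un}
u_n(X)=\sum_{v\in\aff_N}\langle F_v(X)\,E^n\rangle
\end{equation}
has finitely many nonzero terms. It remains to check the three conditions of Lemma \ref{lem:master}.

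\subsection{Free equation}

\begin{lemma}
The functions \eqref{eq:un} satisfy \eqref{eq:free}.
\end{lemma}

\begin{proof}
We have $F_v(X_i^\pm)=\xi_{v^{-1}(i)}^{\pm1}F_v(X)$. With $\alpha=v^{-1}(i)$ and $\beta=v^{-1}(i+1)$, this gives
\begin{equation}\label{eq:DeltaF}
\Delta_iF_v=(p\xi_\beta^{-1}+q\xi_\alpha-1)F_v=\xi_\beta^{-1}f(\xi_\beta,\xi_\alpha)F_v .
\end{equation}
As $i$ runs over $1,\dots,N$, both $\alpha$ and $\beta$ run over all residues modulo $N$. Hence $\sum_i\Delta_iF_v=EF_v$.
\end{proof}

\subsection{Boundary conditions}

\begin{lemma}\label{lem:boundary}
The functions \eqref{eq:un} satisfy \eqref{eq:boundary}.
\end{lemma}

\begin{proof}
Let $x_{i+1}=x_i+1$; the case $i=N$ is no different from the others. Split $\aff_N$ into pairs $v$ and $v'=s_{i,i+1}\circ v$, named so that $\alpha=v^{-1}(i)$ is less than $\beta=v^{-1}(i+1)$. Passing from $v$ to $v'$ adds the single element $(\alpha,\beta)$ to $\Cr(v)$, raises $d_\alpha$ by $1$ and lowers $d_\beta$ by $1$. So $F_{v'}(X)=\xi_\alpha\xi_\beta^{-1}S_{\beta,\alpha}F_v(X)$, and \eqref{eq:DeltaF} gives
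\[
\Delta_i(F_v+F_{v'})(X)=\xi_\beta^{-1}\big(f(\xi_\beta,\xi_\alpha)+S_{\beta,\alpha}f(\xi_\alpha,\xi_\beta)\big)F_v(X)=0 .\qedhere
\]
\end{proof}

\subsection{Initial conditions}\label{sec:initial}

\subsubsection{Notation}

Fix $X,Y\in\X_N(L)$. Since both sequences are strictly increasing,
\begin{equation}\label{eq:gap}
d_\alpha\ge d_\beta+2\quad\text{for every crossing }(\alpha,\beta).
\end{equation}
By \eqref{eq:product} and \eqref{eq:cauchy},
\begin{equation}\label{eq:left}
\langle F_v\rangle=0\quad\text{unless $d_\alpha\le0$ for all $\alpha$.}
\end{equation}
Call $-\min_\alpha d_\alpha$ the \emph{depth} of $v$, and put
\[
Z_k=\sum_{v\in\aff_N\text{ of depth }k}\langle F_v\rangle .
\]
There are finitely many $v$ of each depth, because the displacements determine $v$ and have the fixed sum $d_1+\dots+d_N=\sum_{j=1}^N(x_j-y_j)$.

For $m\ge1$, the vectors $(x_1,\dots,x_{mN})$ and $(y_1,\dots,y_{mN})$ belong to $\X_{mN}(mL)$. They are the lifts of $X$ and $Y$ to the $m$-fold cover of the ring, and they extend to the same two sequences as $X$ and $Y$. Let $Z_k^{(m)}$ be the sum $Z_k$ formed for these lifts. It is a sum over $\aff_{mN}$ of constant terms in $mN$ variables. Finally, let $\tau=q/p$.

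\subsubsection{Initial conditions for the ASEP}

We state the two steps, deduce the initial condition from them, and then prove them.

\begin{lemma}\label{lem:shallow}
For any $N$, $L$ and $X,Y\in\X_N(L)$, we have $Z_k=0$ for $1\le k\le L$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Every $Z_k^{(m)}$, including $Z_k=Z_k^{(1)}$, is a polynomial in $\tau$ with integer coefficients. If $\tau$ is a positive integer and $m$ is prime, then $Z_k^{(m)}\equiv Z_k\pmod m$.
\end{lemma}

\begin{lemma}
The function $u_0$ in \eqref{eq:un} satisfies \eqref{eq:initial}.
\end{lemma}

\begin{proof}
Suppose that $v$ has depth at most $0$ and $\langle F_v\rangle\ne0$. By \eqref{eq:left} all displacements vanish, so by \eqref{eq:gap} there is no crossing. Then $v$ is increasing, and the only increasing element of $\aff_N$ is the identity. Thus $X=Y$ and $F_v=1$. It follows that
\[
u_0(X)=\delta_Y(X)+\sum_{k\ge1}Z_k .
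\]
Fix $k\ge1$ and let $\tau$ be a positive integer. For every prime $m\ge k$, Lemma \ref{lem:shallow} on the ring of length $mL$ gives $Z_k^{(m)}=0$. By Lemma \ref{lem:cover}, the integer $Z_k$ is divisible by all these primes, so it is zero. The polynomial $Z_k$ therefore has infinitely many roots, and it vanishes for all $\tau$.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:shallow}}

Given $v$ of depth $k$, let $\beta$ be the first index in $\{1,\dots,N\}$ with $d_\beta=-k$, and let
\[
B=\{\alpha\in\Z\mid \alpha<\beta,\ v(\alpha)>v(\beta)\}.
\]
By \eqref{eq:gap} and the minimality of $d_\beta$, these are all the lines that cross $\beta$. If $\langle F_v\rangle\ne0$, then \eqref{eq:left} and $k\le L$ give, for $\alpha\in B$,
\[
y_\alpha\ge x_{v(\alpha)}>x_{v(\beta)}=y_\beta-k\ge y_{\beta-N}.
\]
So we need only consider $v$ with
\begin{equation}\label{eq:window}
B\subseteq\{\beta-N+1,\dots,\beta-1\}.
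\end{equation}
The indices in $B\cup\{\beta\}$ then label distinct variables.

By \eqref{eq:window}, a permutation $\pi\in\Sym(B)$ extends periodically to an element of $\aff_N$ that fixes the other residue classes. This extension fixes $\beta$ and preserves the set $\{\alpha\mid\alpha<\beta\}$. Hence the lines $\alpha<\beta$ that cross $\beta$ in $v\circ\pi$ form the set $\pi^{-1}(B)=B$. By \eqref{eq:gap} their displacements are at least $2-k$, both in $v$ and in $v\circ\pi$, and the displacements in the other residue classes do not change. So $v\circ\pi$ has the same $k$, $\beta$ and $B$ as $v$. The permutations under consideration thus split into disjoint cosets $v\circ\Sym(B)$, and it suffices to show that each coset contributes zero.

By \eqref{eq:product} and the previous paragraph,
\begin{equation}\label{eq:coset}
\sum_{\pi\in\Sym(B)}F_{v\circ\pi}=\mu\,\Phi\;\xi_\beta^{-k}\prod_{\alpha\in B}\xi_\alpha^{2-k}S_{\beta,\alpha},
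\end{equation}
where $\mu$ is a Laurent monomial in the variables not labelled by $B\cup\{\beta\}$, and $\Phi$ is regular and independent of $\xi_\beta$. For distinct $\alpha,\gamma\in B$, pair $\pi$ with $\pi\circ s_{\alpha,\gamma}$. By \eqref{eq:anti}, the sum \eqref{eq:coset} vanishes when $\xi_\alpha=\xi_\gamma$, and so does $\Phi$. Therefore
\begin{equation}\label{eq:divisible}
\Phi\Big/\prod_{\gamma\in B\setminus\{\alpha\}}(\xi_\gamma-\xi_\alpha)\quad\text{is regular for every }\alpha\in B .
\end{equation}

Now take the constant term of \eqref{eq:coset} in $\xi_\beta$. We may assume that the $\xi_\alpha\in C$, $\alpha\in B$, take distinct values, since this excludes only a null set. With $\theta_\alpha=q\xi_\alpha/(\xi_\alpha-p)$, we have
\[
S_{\beta,\alpha}=\frac{p+(q\xi_\alpha-1)\xi_\beta}{(\xi_\alpha-p)(1-\theta_\alpha\xi_\beta)},
\qquad
\theta_\alpha-\theta_\gamma=\frac{pq\,(\xi_\gamma-\xi_\alpha)}{(\xi_\alpha-p)(\xi_\gamma-p)} .
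\]
As a function of $\xi_\beta$, the product $\prod_{\alpha\in B}S_{\beta,\alpha}$ is bounded at infinity and has at most simple poles, at the points $1/\theta_\alpha$. Since $k\ge1$, its partial fraction expansion shows that its Taylor coefficient of $\xi_\beta^k$ is
\begin{equation}\label{eq:partial}
\sum_{\alpha\in B}\theta_\alpha^{\,k-1}\prod_{\gamma\in B}\frac{p\theta_\alpha+q\xi_\gamma-1}{\xi_\gamma-p}\prod_{\gamma\in B\setminus\{\alpha\}}\frac1{\theta_\alpha-\theta_\gamma}.
\end{equation}
(This is $0$ if $B$ is empty.) Multiply the $\alpha$-th term by the remaining factor $\mu\,\Phi\prod_{\gamma\in B}\xi_\gamma^{2-k}$ of \eqref{eq:coset}. The poles at $\xi_\alpha=\xi_\gamma$ disappear by \eqref{eq:divisible}, and $\theta_\alpha/\xi_\alpha$ is regular. The result is a regular function times
\[
\mu\;\xi_\alpha\prod_{\gamma\in B\setminus\{\alpha\}}\xi_\gamma^{2-k}.
\]
The power of $\xi_\alpha$ is $(k-1)+(2-k)=1$, so the constant term is zero by \eqref{eq:cauchy}. \qed

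\subsubsection{Proof of Lemma \ref{lem:cover}}

Since $1/p=1+\tau$,
\begin{equation}\label{eq:series}
S_{\beta,\alpha}=-\frac{1+\tau\xi_\alpha\xi_\beta-(1+\tau)\xi_\beta}{1+\tau\xi_\alpha\xi_\beta-(1+\tau)\xi_\alpha}=\sum_{i,j\ge0}c_{ij}\,\xi_\alpha^i\xi_\beta^j,\qquad c_{ij}\in\Z[\tau].
\end{equation}
Insert this series at every crossing in \eqref{eq:product}, written for the $m$-fold cover. The terms of degree zero in every variable are indexed by the following objects.

An \emph{$m$-diagram} is an element $v\in\aff_{mN}$ of depth $k$ together with a label $(i,j)\in\Z_{\ge0}^2$ on each crossing $(\alpha,\beta)$ of $v$. We say that this label gives $i$ to the line $\alpha$ and $j$ to the line $\beta$. We require that the labels are invariant under the shift by $mN$, and that every line $\gamma\in\Z$ receives $-d_\gamma$ in total. The set $\mathcal D_m$ of $m$-diagrams is finite. Let $\omega_m(D)$ be the product of the $c_{ij}$ over the crossings of $D$, taken modulo the shift by $mN$. Then
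\[
Z_k^{(m)}=\sum_{D\in\mathcal D_m}\omega_m(D)\in\Z[\tau].
\]

Let $T$ translate a diagram by one period of the original ring. That is, $T$ replaces $v$ by $\alpha\mapsto v(\alpha-N)+N$ and moves the label of $(\alpha,\beta)$ to $(\alpha+N,\beta+N)$. By \eqref{eq:extend}, the displacements are translated along with the lines. So $T$ permutes $\mathcal D_m$ and preserves $\omega_m$, and $T^m$ is the identity. The fixed points of $T$ are exactly the $1$-diagrams. For these $\omega_m(D)=\omega_1(D)^m$, because each class of crossings modulo $N$ splits into $m$ classes modulo $mN$.

If $m$ is prime, every other orbit of $T$ has $m$ elements. For integer $\tau$, Fermat's little theorem now gives
\[
Z_k^{(m)}\equiv\sum_{D\in\mathcal D_1}\omega_1(D)^m\equiv\sum_{D\in\mathcal D_1}\omega_1(D)=Z_k\pmod m .
\]
This proves Lemma \ref{lem:cover}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
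For $k>L$, a line of a nonzero term can cross several translates of another line, so multiple poles do occur. Take $N=L=3$, $X=(1,2,3)$ and $Y=(4,5,6)$. The permutations with $(v(1),v(2),v(3))=(1,5,0)$, $(2,4,0)$ and $(4,2,0)$ have depth $6$, and each $F_v$ contains a squared scattering factor. Their constant terms are $c$, $-2c$ and $c$, with $c=\tau^3(1+\tau)^3$. On a long cover these translates carry different variables, which is why the expansion \eqref{eq:partial} is all that we need.
\end{rem}

\section{Proof of Theorem \ref{thm:zrp}}\label{sec:zrp}

We now use the conventions of the $q$-TAZRP. In particular, \eqref{eq:S} becomes $S_{\beta,\alpha}=(qw_\beta-w_\alpha)/(w_\beta-qw_\alpha)$. The definition of $\phi$ gives
\begin{equation}\label{eq:phi}
b_{x-1}\phi(y,x-1;w)=(b_x-w)\,\phi(y,x;w),
\end{equation}
so lowering $x$ by $L$ multiplies $\phi$ by $\prod_{i=1}^L(b_i-w)/b_i$. Since $\sum_j\ell_j=0$, the proof of \eqref{eq:product} shows that the integrand of \eqref{eq:zrp} is $G_v\,e^{-t\sum_jw_j}$, with
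\[
G_v=\prod_{\alpha=1}^N\phi(y_\alpha,x_{v(\alpha)};w_\alpha)\prod_{(\alpha,\beta)\in\Cr(v)}S_{\beta,\alpha}.
\]
The pole of $S_{\beta,\alpha}$ lies outside $\Gamma$ in the variable $w_\alpha$ and inside $\Gamma$ in the variable $w_\beta$, and $S_{\beta,\alpha}\to q$ as $w_\beta\to\infty$. Also, $\phi(y,x;w)$ is a polynomial for $x<y$ and is $O(w^{-2})$ at infinity for $x>y$. Shrinking or expanding one contour gives two rules.
\begin{enumerate}
\item[(a)] If $d_\alpha<0$ and $\alpha$ is not the second member of any crossing, the integral vanishes for all $t$.
\item[(b)] If $d_\beta>0$ and $\beta$ is not the first member of any crossing, the integral vanishes at $t=0$.
\end{enumerate}
Every crossing $(\alpha,\beta)$ has $v(\alpha)-\alpha>v(\beta)-\beta$. Apply (a) to a line that maximizes $v(\alpha)-\alpha$. Since $x_i\to-\infty$ as $i\to\infty$, this maximum is bounded over the nonzero terms. Hence the sum in \eqref{eq:zrp} is finite for every $X\in\Z^N$, and it is entire in $t$. Let $u_n(X)$ be its $n$-th derivative at $t=0$.

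\subsection{Free equation and boundary conditions}

Put $\nabla_ig(X)=b_{x_i-1}g(X_i^-)-b_{x_i}g(X)$. By \eqref{eq:phi}, $\nabla_iG_v=-w_{v^{-1}(i)}G_v$, so $u_{n+1}=\sum_{i=1}^N\nabla_iu_n$. If $x_i=x_{i+1}$, pair $v$ with $v'$ as in Lemma \ref{lem:boundary}. Then $G_{v'}(X)=S_{\beta,\alpha}G_v(X)$, and
\[
(\nabla_i-q\nabla_{i+1})(G_v+G_{v'})(X)=\big(f(w_\beta,w_\alpha)+S_{\beta,\alpha}f(w_\alpha,w_\beta)\big)G_v(X)=0 .
\]
Thus $\nabla_iu_n(X)=q\nabla_{i+1}u_n(X)$. For $X\in\tilde\X_N(L)$, a stack of size $h$ with largest index $j$ therefore contributes $[h]_q\nabla_ju_n(X)$ to $u_{n+1}(X)$. If $h'$ is the size of the stack that contains $j$ in $X_j^-$, then $[h]_q/W(X)=[h']_q/W(X_j^-)$. Hence
\[
\frac{u_{n+1}(X)}{W(X)}=\sum_{\text{stacks}}\left(b_{x_j-1}[h']_q\frac{u_n(X_j^-)}{W(X_j^-)}-b_{x_j}[h]_q\frac{u_n(X)}{W(X)}\right).
\]
The right side is the forward generator applied to $u_n/W$. As in Lemma \ref{lem:master}, it remains to show that $u_0=W\delta_Y$ on $\tilde\X_N(L)$.

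\subsection{Initial conditions}

For $X,Y\in\tilde\X_N(L)$, every crossing $(\alpha,\beta)$ has $d_\alpha\le d_\beta$. Among the lines of least displacement, apply (a) to one that maximizes $v(\alpha)-\alpha$. Among the lines of greatest displacement, apply (b) to one that minimizes $v(\beta)-\beta$. It follows that the integral of $G_v$ vanishes unless $x_{v(\alpha)}=y_\alpha$ for all $\alpha$.

In that case the two weakly decreasing sequences agree up to a shift of the index. The shift is zero, because $\sum_{j=1}^N(x_j-y_j)=\sum_{\alpha=1}^Nd_\alpha=0$. So $X=Y$, and $v$ permutes each stack. Each factor $\phi$ is now $1/(w_\alpha-b_{y_\alpha})$. Within each stack, expand the contours to infinity in decreasing order of the index. Every crossing gives a factor $q$, so the integral is $q^{|\Cr(v)|}$. The generating function of inversions on $S_h$ is $[h]_q!$, so the sum over $v$ is $W(Y)$. \qed

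\appendix

\section{Convergence lemma for ASEP on a ring}\label{sec:conv}

\begin{lemma}\label{lem:conv}
Let $X,Y\in\Z^N$. For each $n\ge0$, only finitely many $v\in\aff_N$ have $\langle F_vE^n\rangle\ne0$. For all $t\ge0$,
\[
\sum_{n\ge0}\sum_{v\in\aff_N}\frac{t^n}{n!}\,\big|\langle F_vE^n\rangle\big|<\infty .
\]
\end{lemma}

\begin{proof}
The function $F_vE^n$ is $\prod_a\xi_a^{d_a-n}$ times a regular function. By \eqref{eq:cauchy}, its constant term vanishes unless $d_a=x_{\sigma^{-1}(a)}-y_a+L\ell_a\le n$ for all $a$. Since $\sum_a\ell_a=0$, this forces $\max_a|\ell_a|\le K_1(n+1)$, with $K_1$ independent of $n$. So there are $O((n+1)^N)$ nonzero terms. The functions $\xi_a^{\pm1}$, $S_{b,a}^{\pm1}$ and $E$ are bounded on $C^N$, so each of these terms has modulus at most $K_2^{n+1}$, with $K_2$ independent of $n$. The factor $1/n!$ makes the series converge.
\end{proof}

\end{document}
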